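\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathbf g}
\newcommand{\og}{\tilde{\mathbf g}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\Large The equivalence theorem for metrics with two commuting Killing vectors:
a correction and a short proof
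\\[2ex]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We revisit the theorem of Catalano Ferraioli and Marvan according to which a
generic four-dimensional metric with two commuting Killing vectors is determined
by the relations among six first-order scalar invariants. As stated, the theorem
is false. We give an explicit Lorentzian counterexample and show that the failure
is generic. Under the original hypotheses, we prove a corrected theorem with six
first-order and six second-order scalar (semi-)invariants. The proof needs only
the logarithmic derivative of one $2\times2$ matrix and the Poincar\'e lemma.
For Lorentzian and Riemannian $\Lambda$-vacuum metrics we show that our six
first-order functions suffice. As an example, we complete the invariant
characterisation of the Van den Bergh metric.

\vspace{0.5cm}
\noindent
\footnotesize {\bf Keywords:} differential invariants, metric equivalence problem,
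Killing vectors \\
{\bf MSC:} 83C20, 53A55.
\end{abstract}

\section{Introduction}

A standard way to decide whether two metrics are locally isometric is to use some
of their scalar differential invariants as coordinates and to compare the
expressions of the others \cite[Ch.~7]{AVL}. The Cartan--Karlhede algorithm, see
\cite{Ka} or \cite[Ch.~9]{SKMHH}, takes these invariants from the curvature and
its covariant derivatives. In the presence of Killing vectors one can work on the
orbit space instead \cite{Ger}, \cite[\S5]{Kr}, where invariants of lower order
are available.

For two commuting, orthogonally transitive Killing vectors this was done by Marvan
and Stol\'{\i}n \cite{MS}, building on work of Cosgrove \cite{Co}. Their solution
uses four first-order invariants $C_\rho,C_\chi,Q_\chi,Q_\gamma$ and four
second-order ones, the latter being unnecessary for generic vacuum metrics.

Catalano Ferraioli and Marvan \cite{CM} treated the orthogonally intransitive
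case. They found two more first-order invariants, $\ell_{\cC}$ and
$\Theta_{\rm I}^2$, and a semi-invariant frame. Their main result
\cite[Theorem~9.5 and Corollary~9.6]{CM} concerns metrics with a two-dimensional
Abelian Killing algebra, non-null Killing leaves, $\ell_{\cC}C_\rho\ne0$, and two
functionally independent first-order invariants $\cI^1,\cI^2$. It makes the
following assertion.
\begin{quote}
$(*)$\enspace Two such metrics are equivalent exactly when
$C_\rho,C_\chi,Q_\chi,Q_\gamma,\ell_{\cC},\Theta_{\rm I}^2$ are the same functions
of $\cI^1,\cI^2$ for both.
\end{quote}

No proof of $(*)$ can be given, because the assertion is false. The Lorentzian
metrics
\begin{equation}\label{gk}
\g_k=dx^2+dy^2+(dz^1+kxy\,dy)^2-x^2(dz^2)^2,\qquad x,y>0,
\end{equation}
with a constant $k>0$, satisfy all the hypotheses. For each of them $C_\rho$ and
$\ell_{\cC}$ are independent and the other four invariants vanish. Yet the scalar
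curvature obeys $|d\,\Sc|^2=-2k^2\,\Sc\ne0$, so no two of them are locally
isometric (Proposition~\ref{counter}). Moreover, \emph{no} metric that satisfies
the hypotheses and has $Q_\gamma\neq0$ is characterised by its first-order
invariants (Proposition~\ref{generic}).

We therefore keep the hypotheses and change the list of invariants.
Theorem~\ref{main} solves the equivalence problem for the whole class considered
in $(*)$, in every signature. Its proof is a few lines long and rests only on the
matrix identities of Sections~\ref{sec2} and~\ref{sec3}. It does without the
prolonged pseudogroup, the Jacobian rank computations, the O'Neill tensors and the
eighteen auxiliary functions of~\cite{CM}. Theorem~\ref{vacuum} then recovers a
purely first-order criterion for $\Lambda$-vacuum metrics.

Several ingredients are borrowed. The frame on the orbit space, and the idea of
recording its components in the coordinates $\cI^1,\cI^2$, come from~\cite{MS}.
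The vertical frame comes from~\cite{CM}, and its logarithmic derivative already
appears in \cite[Lemma~9.3]{CM}. That such a derivative determines a matrix
function up to a constant factor is classical \cite[Ch.~3]{Sh}. Recovering a
connection from its curvature by the Poincar\'e lemma is also standard; for one
Killing vector see \cite[Theorem~7.2]{SSSM}.

Section~\ref{sec2} fixes the class of metrics and the pseudogroup.
Section~\ref{sec3} introduces the invariants. Section~\ref{sec4} records the Ricci
tensor and the consequences of the $\Lambda$-vacuum equations. Section~\ref{sec5}
disproves $(*)$. Section~\ref{sec6} solves the equivalence problem. Its first two
subsections can be read directly after Section~\ref{sec3}.

\section{The metric and its transformations}\label{sec2}

All objects are smooth. Since the problem is local, we work on
$\cS\times\mathbb R^2$, where the orbit space $\cS$ is diffeomorphic to a disc and
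has coordinates $t^1,t^2$. The Killing vectors $\partial_{z^1},\partial_{z^2}$
span an algebra $\mathcal G_2$. A metric with non-null Killing leaves can be
written uniquely as
\begin{equation}\label{metric}
\g=\og+(dz+f)^\top H\,(dz+f).
\end{equation}
Here $\og$ is a metric on $\cS$, $H=(h_{kl})$ is an invertible symmetric
$2\times2$ matrix function on $\cS$, and $f$ is a column of two $1$-forms
$f^k=f^k_i\,dt^i$ on $\cS$. We put
\[
\epsilon=\sgn\det\og,\quad \delta=\sgn\det H,\quad r=\sqrt{|\det H|},\quad
\vol=\sqrt{|\det\og|}\,dt^1\wedge dt^2 .
\]
Primes always refer to a second metric $\g'$ of the same form.

The pseudogroup $\mathfrak G$ consists of the transformations
\begin{equation}\label{group}
t'=\phi(t),\qquad z'=Az+\psi(t),
\end{equation}
where $\phi$ is a diffeomorphism and $A\in\mathrm{GL}(2,\mathbb R)$ is constant.
Two metrics are \emph{equivalent} if such a transformation pulls $\g'$ back to
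$\g$. When both Killing algebras are exactly $\mathcal G_2$, as \cite{CM} assumes,
this is the same as being isometric. Indeed, an isometry then sends each
$\partial_{z^k}$ to a constant combination of the $\partial_{z'^l}$, which forces
the form~\eqref{group}.

Substitution into \eqref{metric} shows that \eqref{group} is an equivalence if and
only if
\begin{equation}\label{law}
\phi^*\og'=\og,\qquad A^\top(\phi^*H')A=H,\qquad d\psi=Af-\phi^*f'.
\end{equation}
Let $s_1$ be the sign of the Jacobian of $\phi$, and let $s_2=\sgn\det A$. We call
the transformation \emph{proper} if $s_1=s_2=1$. Any equivalence becomes proper
after one, both or neither of the \emph{reflections} $t'^2\mapsto-t'^2$ and
$z'^2\mapsto-z'^2$.

A scalar invariant of order $n$ is a function of the $n$-jet of $(\og,H,f)$ that
is unchanged by $\mathfrak G$. A semi-invariant is allowed to acquire a factor
$s_1$, $s_2$ or $s_1s_2$.

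\section{Invariants of the first and second order}\label{sec3}

\subsection{The frames $\{X_1,X_2\}$, $\{\cC,\cC^\perp\}$ and the forms
$\alpha,\beta,\omega$}

Let $K=H^{-1}dH$ and $\sigma=\tr K=d\ln|\det H|$. Define vector fields $X_1,X_2$
on $\cS$ by $\og(X_1,\cdot)=\vol(X_2,\cdot)=\sigma$, and put $C_\rho=\sigma(X_1)$.
Then
\begin{equation}\label{X}
\bigl(\og(X_i,X_j)\bigr)=C_\rho\diag(1,\epsilon),\qquad \vol(X_1,X_2)=-C_\rho .
\end{equation}
Next define columns $\cC,\cC^\perp$ and a function $\ell$ by
\[
df=-\cC\,\vol,\qquad \cC^\perp=\frac1r JH\cC,\qquad \ell=\cC^\top H\cC,
\qquad\text{where } J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
In \cite{CM}, $X_1,X_2,\ell$ are denoted by
$\mathcal X,\mathcal X^\perp,\ell_{\cC}$. Since $J^\top HJ=(\det H)H^{-1}$, the
matrix $E=(\cC,\cC^\perp)$ satisfies
\begin{equation}\label{EHE}
E^\top HE=\ell\diag(1,\delta),\qquad \det E=-\ell/r .
\end{equation}
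\emph{From now on every metric is assumed to satisfy $\ell C_\rho\ne0$.} Thus
$X_1,X_2$ is a frame and $E$ is invertible.

The matrix $E^\top dH\,E=\ell\diag(1,\delta)E^{-1}KE$ is symmetric, and
$\tr K=\sigma$. Hence there are unique $1$-forms $\alpha,\beta$ with
\begin{equation}\label{ab}
E^\top dH\,E=\ell\begin{pmatrix}\frac12\sigma+\alpha&\beta\\
\beta&\delta(\frac12\sigma-\alpha)\end{pmatrix},\qquad
E^{-1}KE=\frac\sigma2\,\Id+\begin{pmatrix}\alpha&\beta\\
\delta\beta&-\alpha\end{pmatrix}.
\end{equation}
All these objects are of the first order. We need one form of the second order,
\[
\omega=\ell^{-1}(\cC^\perp)^\top H\,d\cC .
\]

\begin{lem}\label{natural}
Under an equivalence \eqref{group} we have $\phi^*E'=s_1AE\diag(1,s_2)$.
Consequently $\epsilon,\delta,\sigma,X_1,C_\rho,\ell,\alpha$ are invariant, $X_2$
acquires the factor $s_1$, and $\beta,\omega$ acquire the factor $s_2$.
\end{lem}

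\begin{proof}
By \eqref{law}, $\phi^*df'=A\,df$, $\phi^*\vol'=s_1\vol$ and
$\phi^*r'=r/|\det A|$. So $\phi^*\cC'=s_1A\cC$, and the identity
$J(A^\top)^{-1}=AJ/\det A$ gives $\phi^*\cC'^\perp=s_1s_2A\cC^\perp$. The rest
follows from \eqref{law} and the definitions.
\end{proof}

\begin{lem}\label{logder}
We have
\begin{equation}\label{Omega}
E^{-1}dE=\Bigl(\frac{d\ell}{2\ell}-\frac\sigma4\Bigr)\Id+
\begin{pmatrix}-\frac12\alpha&-\beta-\omega\\ \delta\omega&\frac12\alpha\end{pmatrix}
\end{equation}
and
\begin{equation}\label{MC}
d\alpha=2\delta\,\omega\wedge\beta,\qquad
d\beta=\alpha\wedge\beta+2\,\alpha\wedge\omega .
\end{equation}
\end{lem}

\begin{proof}
Put $\Omega=E^{-1}dE$ and $B=E^\top H\,dE=\ell\diag(1,\delta)\,\Omega$. By
definition $B_{21}=\ell\omega$. Differentiating \eqref{EHE} gives
$B+B^\top=d\ell\,\diag(1,\delta)-E^\top dH\,E$, which supplies the other three
entries and proves \eqref{Omega}. The entries of $d\Omega+\Omega\wedge\Omega=0$
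are $d\alpha=2\delta\,\omega\wedge\beta$, $d\omega=-\alpha\wedge\omega$ and
$d(\beta+\omega)=\alpha\wedge(\beta+\omega)$, whence \eqref{MC}.
\end{proof}

\subsection{Six first-order scalar (semi-)invariants}

Write $\alpha_i=\alpha(X_i)$, $\beta_i=\beta(X_i)$ and $\omega_i=\omega(X_i)$. Our
basic first-order (semi-)invariants are
\begin{equation}\label{six}
C_\rho,\quad \ell,\quad \alpha_1,\quad \alpha_2,\quad \beta_1,\quad \beta_2 .
\end{equation}

\begin{prop}\label{complete}
The values of $\epsilon$, $\delta$ and the functions \eqref{six} at a point
determine the value of every first-order scalar invariant at that point.
\end{prop}

\begin{proof}
Take normal coordinates of $\og$ centred at the point, with $\partial_{t^i}=X_i$
there. Change $z$ linearly so that the vectors $\cC,\cC^\perp$ at the point become
$\partial_{z^1},\partial_{z^2}$. A quadratic $\psi$ removes the value of $f$ and
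the symmetric part of its first derivatives. What remains of the $1$-jet is $\og$,
$H$, $dH(X_i)$ and $df(X_1,X_2)=(C_\rho,0)^\top$. The first three are given by
\eqref{X}, \eqref{EHE} and \eqref{ab}.
\end{proof}

We recall the other invariants of \cite{CM}. Consider the quadratic forms
$\chi=(dh_{11}\,dh_{22}-dh_{12}^2)/\det H$ and $\gamma=\chi-\frac14\sigma^2$. The
letters $C$ and $Q$ denote their traces and determinants with respect to $\og$.
Further, $r\sqrt{|\det\og|}\,\Theta_{\rm I}$ is the $3\times3$ determinant whose
rows are the entries $11,12,22$ of the symmetric matrices $\partial_{t^1}H$,
$\partial_{t^2}H$ and $J\cC(J\cC)^\top$.

By \eqref{ab}, $\gamma=-\alpha^2-\delta\beta^2$. Congruence by $E$ multiplies the
$3\times3$ determinant by $(\det E)^3$ and turns its last row into
$(0,0,(\det E)^2)$. Therefore
$\Theta_{\rm I}\,\vol=-\ell(\frac12\sigma+\alpha)\wedge\beta$. With
$D=(\alpha_1\beta_2-\alpha_2\beta_1)/C_\rho$, we obtain
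\begin{equation}\label{old}
\begin{aligned}
C_\chi&=\frac{C_\rho}4-
\frac{\alpha_1^2+\delta\beta_1^2+\epsilon(\alpha_2^2+\delta\beta_2^2)}{C_\rho},
&\qquad Q_\gamma&=\epsilon\delta D^2,\\
Q_\chi&=Q_\gamma-\tfrac14\epsilon(\alpha_2^2+\delta\beta_2^2),
&\Theta_{\rm I}&=\ell\,(D+\tfrac12\beta_2).
\end{aligned}
\end{equation}
In particular, $Q_\gamma\ne0$ if and only if $\alpha,\beta$ is a coframe.

\section{The Ricci tensor and the $\Lambda$-vacuum equations}\label{sec4}

Let $\nabla$, $\dv$ and $\langle\,,\rangle$ refer to $\og$, and let
$e_i=\partial_{t^i}-f_i^k\partial_{z^k}$ be the horizontal lifts of the coordinate
fields. We use the standard Kaluza--Klein formulas for the Ricci tensor of
\eqref{metric}; see \cite[\S4]{Lo} or \cite[Ch.~9]{Be}. They are rational
identities in the metric coefficients and their derivatives, so they hold in any
signature. After substituting $df=-\cC\,\vol$ they read
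\begin{align}
\Ric(e_i,e_j)&=\mathrm{Ric}(\og)_{ij}-\tfrac12\nabla_i\sigma_j
 -\tfrac14\tr(K_iK_j)-\tfrac12\epsilon\ell\,\og_{ij},\label{Rhh}\\
\Ric(e_i,\partial_{z^k})&=-\frac1{2r}\,\vol_{ij}\nabla^j(rH\cC)_k,\label{Rhv}\\
H^{-1}\bigl(\Ric(\partial_{z^k},\partial_{z^l})\bigr)
 &=-\frac1{2r}\dv(rK)+\tfrac12\epsilon\,\cC\cC^\top H.\label{Rvv}
\end{align}

The vacuum equations are simplest in a null frame. Let $\iota=1$ if $\epsilon=-1$,
and $\iota=\sqrt{-1}$ if $\epsilon=1$. Put
\[
Y_\pm=(X_1\pm\iota X_2)/C_\rho,\qquad a_\pm=\alpha(Y_\pm),\qquad
b_\pm=\beta(Y_\pm).
\]
Then $\og(Y_\pm,Y_\pm)=0$, $\og(Y_+,Y_-)=2/C_\rho$ and $\sigma(Y_\pm)=1$.

\begin{prop}\label{einstein}
Suppose that $\Ric=\Lambda\g$, and put
$m=(\epsilon\ell-4\Lambda)/C_\rho-\frac12$. Then $\omega=-\beta$ and
\begin{equation}\label{Y}
\begin{aligned}
Y_+\ell&=-\ell\,(\tfrac32+a_+),\\
Y_+C_\rho&=C_\rho\,(m-\tfrac14-a_+^2-\delta b_+^2),\\
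Y_+a_-&=-\tfrac14a_+-\delta b_-b_+-(m+\tfrac14)a_-+\epsilon\ell/(2C_\rho),\\
Y_+b_-&=(a_--\tfrac14)b_+-(m+\tfrac14)b_- .
\end{aligned}
\end{equation}
The same equations hold with the subscripts $+$ and $-$ interchanged.
\end{prop}

\begin{proof}
By \eqref{Rhv}, $rH\cC$ is constant (these are the twist constants of
Geroch~\cite{Ger}). Thus $d\cC=-(\frac12\sigma+K)\cC$. Comparing this with the
first column of \eqref{Omega} gives $\omega=-\beta$ and
$d\ell=-\ell(\frac32\sigma+\alpha)$, hence the first equation. Now \eqref{MC}
becomes $d\alpha=0$, $d\beta=-\alpha\wedge\beta$.

Put $\hat K=E^{-1}KE$ and $\Omega=E^{-1}dE$. Conjugating \eqref{Rvv} by $E$ gives
\[
\dv\hat K+\tfrac12\langle\sigma,\hat K\rangle+\og^{ij}[\Omega_i,\hat K_j]
=\epsilon\ell\diag(1,0)-2\Lambda\,\Id .
\]
By \eqref{ab} and \eqref{Omega} with $\omega=-\beta$, this says that
\[
\dv\sigma=mC_\rho,\qquad
\dv\alpha=\tfrac12\epsilon\ell-\tfrac12\langle\sigma,\alpha\rangle
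 -\delta\langle\beta,\beta\rangle,\qquad
\dv\beta=\langle\alpha-\tfrac12\sigma,\beta\rangle .
\]
For any $1$-form $\lambda$ we have
$(\nabla_{Y_+}\lambda)(Y_-)=\dv\lambda/C_\rho+\frac12d\lambda(Y_+,Y_-)$. In
particular $\nabla\sigma(Y_+,Y_-)=m$. As $Y_-$ is null, $\nabla_{Y_+}Y_-$ is a
multiple of $Y_-$, and differentiating $\sigma(Y_-)=1$ shows that it equals
$-mY_-$. Therefore
\[
Y_+\bigl(\lambda(Y_-)\bigr)=\dv\lambda/C_\rho+\tfrac12d\lambda(Y_+,Y_-)
-m\lambda(Y_-).
\]
The last two equations follow on taking $\lambda=\alpha,\beta$ and using
$\langle\lambda,\mu\rangle
=\frac12C_\rho\bigl(\lambda(Y_+)\mu(Y_-)+\lambda(Y_-)\mu(Y_+)\bigr)$.

Finally, $\mathrm{Ric}(\og)$ is a multiple of $\og$, so \eqref{Rhh} gives
$\nabla\sigma(Y_+,Y_+)=-\frac14-a_+^2-\delta b_+^2$. The second equation follows
from
$Y_+C_\rho=2\nabla\sigma(Y_+,X_1)=C_\rho\nabla\sigma(Y_+,Y_++Y_-)$.
The whole argument is symmetric in $Y_+$ and $Y_-$.
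\end{proof}

\section{Inequivalent metrics with the same first-order invariants}\label{sec5}

A counterexample to $(*)$ must have no Killing vectors outside $\mathcal G_2$. The
following lemma makes this easy to check.

\begin{lem}\label{killing}
If two scalar curvature invariants of $\g$ have independent differentials at some
point, then the Killing algebra of $\g$ is $\mathcal G_2$.
\end{lem}

\begin{proof}
A Killing field $V$ annihilates both invariants, so $Vt^1=Vt^2=0$ near the point.
Its local flow there preserves $t^1,t^2$ and $\g$. Hence it preserves the lifts
$e_1,e_2$, the field $\cC^k\partial_{z^k}=[e_1,e_2]/\sqrt{|\det\og|}$ and, by
continuity, the field $\cC^{\perp k}\partial_{z^k}$. The coordinate fields are
combinations of these four with coefficients depending only on $t$, so they
commute with $V$. Thus $V$ agrees with an element of $\mathcal G_2$ on an open
set. Being a Killing field, it does so everywhere.
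\end{proof}

\subsection{An explicit family}

\begin{prop}\label{counter}
Each metric \eqref{gk} has Killing algebra $\mathcal G_2$ and satisfies
\[
C_\rho=4/x^2,\qquad \ell=k^2y^2,\qquad C_\chi=Q_\chi=Q_\gamma=\Theta_{\rm I}=0 .
\]
Metrics with different $k>0$ are nowhere locally isometric. Hence $(*)$ is false.
\end{prop}

\begin{proof}
Here $(t^1,t^2)=(x,y)$, $\epsilon=1$, $H=\diag(1,-x^2)$, $r=x$,
$K=\diag(0,2\,dx/x)$ and $\cC=(-ky,0)^\top$. Since $dH\,\cC=0$, we have
$\alpha=-\frac12\sigma$ and $\beta=0$, and \eqref{old} gives the stated values.
For every $k$, the pair $(C_\rho,\ell)$ maps $\cS$ diffeomorphically onto the
positive quadrant.

The right-hand sides of \eqref{Rhh} and \eqref{Rvv} are $-\frac12\ell\,\og$ and
$\diag(\frac12\ell,0)$. The nonzero components \eqref{Rhv} are
$\Ric(e_1,\partial_{z^1})=k/2$ and $\Ric(e_2,\partial_{z^1})=-ky/(2x)$. Therefore
\[
\Sc=-\tfrac12k^2y^2,\qquad
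|\Ric|^2=\tfrac34k^4y^4+\tfrac12k^2(1+y^2/x^2).
\]
These two functions have independent differentials everywhere, so
Lemma~\ref{killing} applies. Finally, $|d\,\Sc|^2=k^4y^2$, so the isometry
invariant $|d\,\Sc|^2/\Sc$ is the constant $-2k^2$.
\end{proof}

\begin{rem}
The proof of \cite[Theorem~9.5]{CM} treats the components of the invariant coframe
in the coordinates $\cI^1,\cI^2$ as first-order invariants. These components
involve derivatives of $\cI^1,\cI^2$, so they are of the second order. For
instance, $\g_k$ has $X_2\ell=-2k\sqrt{C_\rho\ell}$.
\end{rem}

\subsection{The case when $Q_\gamma\ne0$}

The metrics $\g_k$ are special, but a stronger genericity assumption would not
save $(*)$.

\begin{prop}\label{generic}
Suppose that $Q_\gamma\neq0$ and that two first-order invariants $\cI^1,\cI^2$ are
coordinates on $\cS$. Then there is a smooth family $\g_s$ of metrics
\eqref{metric}, with $\g_0=\g$, such that every first-order scalar invariant is
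the same function on $\cS$ for all $s$, while $\g_s$ is not equivalent to $\g$ for
small $s\ne0$.
\end{prop}

\begin{proof}
Write $\sigma=p\alpha+q\beta=(\alpha,\beta)v$, where $v=(p,q)^\top\ne0$, and let
$N=\bigl(\begin{smallmatrix}0&-\delta\\1&0\end{smallmatrix}\bigr)$. We first note
how $\alpha,\beta$ depend on $\cC$ when $H$ is fixed. Rescaling $\cC$ does not
change them. Since $\cC^{\perp\perp}=-\delta\cC$, replacing $\cC$ with the first
column of $Ee^{\theta N}$ replaces $E$ with $Ee^{\theta N}$. As $N$ anticommutes
with the last matrix in \eqref{ab}, it also replaces $(\alpha,\beta)$ with
$(\alpha,\beta)e^{2\theta N}$.

Choose a compactly supported vector field $V\not\equiv0$ on $\cS$ that annihilates
$p^2+\delta q^2$. One can cut off the Hamiltonian field of this function, or take
any $V$ if the function is constant. Then $Vv=2\kappa Nv$ for a smooth function
$\kappa$. So the flow $\phi_s$ of $V$ satisfies $\phi_s^*v=e^{2\theta_sN}v$, where
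$\theta_s=\int_0^s\phi_u^*\kappa\,du$. Put
\[
H_s=\phi_s^*H,\qquad E_s=\sqrt{\ell/\phi_s^*\ell}\;(\phi_s^*E)\,e^{\theta_sN},
\]
and let $\cC_s$ be the first column of $E_s$. The pair $H_s,\cC_s$ yields
\[
\ell_s=\ell,\qquad (\alpha_s,\beta_s)=(\phi_s^*\alpha,\phi_s^*\beta)\,e^{2\theta_sN},
\qquad \sigma_s=\phi_s^*\sigma=p\alpha_s+q\beta_s .
\]
Let $\og_s$ have the same components in the coframe $\alpha_s,\beta_s$ as $\og$
has in $\alpha,\beta$. By the Poincar\'e lemma, choose $f_s$ smooth in $s$ with
$df_s=-\cC_s\vol_s$ and $f_0=f$. This defines $\g_s$. The components of
$\sigma_s$, $\og_s$ and $\vol_s$ in the coframe $\alpha_s,\beta_s$ do not depend
on $s$. Hence the functions \eqref{six} do not depend on $s$, and by
Proposition~\ref{complete} no first-order invariant does.

An equivalence between $\g$ and $\g_s$ would preserve $\cI^1,\cI^2$, and so would
induce the identity on $\cS$. This would give $\gamma=\gamma_s=\phi_s^*\gamma$.
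Then $\phi_s$ would be an isometry of the nondegenerate metric $\gamma$ that fixes
an open set pointwise, hence the identity. This is false for small $s\ne0$.
\end{proof}

If $\g$ satisfies the hypothesis of Lemma~\ref{killing}, then so does $\g_s$ for
small $s$. In that case all these metrics have Killing algebra $\mathcal G_2$, and
$\g_s$ is not isometric to $\g$ for small $s\neq0$.

\section{The equivalence problem when $\ell C_\rho\ne0$}\label{sec6}

\subsection{Lifting a map of the orbit spaces}

\begin{thm}\label{lift}
An orientation-preserving diffeomorphism $\phi\colon\cS\to\cS'$ extends to a
proper equivalence \eqref{group} if and only if $\delta'=\delta$,
$\phi^*\og'=\og$, $\phi^*\ell'=\ell$, and the matrix $A=(\phi^*E')E^{-1}$ is
constant.
\end{thm}

\begin{proof}
Necessity follows from \eqref{law} and Lemma~\ref{natural}. Conversely, identify
$\cS'$ with $\cS$ by $\phi$, so that $E'=AE$. By \eqref{EHE},
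$E^\top A^\top H'AE=E^\top HE$ and $\det A>0$. Thus $A^\top H'A=H$. Moreover,
\[
d(Af-f')=-(A\cC-\cC')\,\vol=0,
\]
so $Af-f'=d\psi$ for some $\psi$. All three conditions \eqref{law} hold.
\end{proof}

\begin{rem}
The first criterion of \cite[Theorem~9.1]{CM} is not affected by
Section~\ref{sec5}. It asks for a transformation \eqref{group} that satisfies
\eqref{law}, matches $\cI^1,\cI^2$, and matches the two frames up to the signs
$s_1,s_2$. By Lemma~\ref{natural}, these are exactly the equivalences.
Theorem~\ref{lift} adds that the system for $\psi$ is automatically integrable.
\end{rem}

\subsection{A criterion by scalar invariants}

Let $\cI=(\cI^1,\cI^2)$ be two first-order scalar invariants that are functionally
independent for $\g$ and for $\g'$. After shrinking, they are coordinates on $\cS$
and on $\cS'$. We say that a list of functions \emph{agrees} for the two metrics
if $\cI(\cS)=\cI'(\cS')$ and each function has the same expression in these
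coordinates for $\g$ as for $\g'$. The following theorem replaces $(*)$.

\begin{thm}\label{main}
The metrics $\g$ and $\g'$ are equivalent if and only if $\epsilon=\epsilon'$,
$\delta=\delta'$ and, possibly after reflections, the twelve functions
\begin{equation}\label{twelve}
C_\rho,\ \ \ell,\ \ \alpha_i,\ \ \beta_i;\qquad X_i\cI^j,\ \ \omega_i
\qquad(i,j=1,2)
\end{equation}
agree.
\end{thm}

\begin{proof}
An equivalence becomes proper after reflections, and then it preserves
$\epsilon,\delta,\cI$ and \eqref{twelve} by Lemma~\ref{natural}.

Conversely, identify $\cS'$ with $\cS$ by the coordinates $\cI$. The functions
$X_i\cI^j$ are the components of $X_i$, so $X_i'=X_i$. By \eqref{X}, the two
metrics have the same $\og$, the same orientation and the same
$\sigma=\og(X_1,\cdot)$. They also have the same $\ell,\alpha,\beta,\omega$. Now
\eqref{Omega} gives $E'^{-1}dE'=E^{-1}dE$, whence
\[
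d(E'E^{-1})=E'\,(E'^{-1}dE'-E^{-1}dE)\,E^{-1}=0 .
\]
Theorem~\ref{lift} provides the equivalence.
\end{proof}

\begin{cor}\label{ten}
If $Q_\gamma\ne0$, then $\omega_1,\omega_2$ can be omitted from \eqref{twelve}.
\end{cor}

\begin{proof}
As above, the other ten functions determine $\alpha$ and $\beta$, which now form a
coframe. By \eqref{MC} they determine $\omega\wedge\alpha$ and
$\omega\wedge\beta$, hence $\omega$.
\end{proof}

\begin{rem}
In general $\omega_1,\omega_2$ cannot be omitted. On $x,y>0$ take
$\og=-dx^2+dy^2$, $H=x^2\,\Id$ and $\cC=y(\cos\theta,\sin\theta)^\top$, with an
arbitrary function $\theta(x,y)$. Then $C_\rho=-16/x^2$, $\ell=x^2y^2$ and
$\alpha=\beta=0$. With $\cI=(C_\rho,\ell)$, the first ten functions do not involve
$\theta$, whereas $\omega=-d\theta$.
\end{rem}

\subsection{A first-order criterion for $\Lambda$-vacuum metrics}

\begin{thm}\label{vacuum}
In the setting of Theorem~\ref{main}, let both metrics be $\Lambda$-vacuum with
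the same $\Lambda$. Assume that $(\epsilon,\delta)\neq(-1,-1)$, as is the case in
Lorentzian and Riemannian signature. Then $\g$ and $\g'$ are equivalent if and
only if $\epsilon=\epsilon'$, $\delta=\delta'$ and, possibly after reflections,
the six first-order functions \eqref{six} agree.
\end{thm}

\begin{proof}
Only sufficiency needs proof. Identify $\cS'$ with $\cS$ by $\cI$, so that the two
metrics share the functions $\ell,C_\rho,a_\pm,b_\pm$. Since $\omega_i=-\beta_i$,
by Theorem~\ref{main} it is enough to show that $Y'_\pm=Y_\pm$. By symmetry we
consider only $Z=Y_+'-Y_+$. According to \eqref{Y}, $Z$ annihilates
$\ell,C_\rho,a_-,b_-$. If $d\ell\wedge dC_\rho\ne0$, this already gives $Z=0$.

In general, suppose that $Z$ vanishes nowhere on a connected open set $U$, which
we shrink as needed. Since $\cI$ is injective, Proposition~\ref{complete} shows
that $\ell,C_\rho,a_\pm,b_\pm$ separate the points of $U$. If $\ell$ and $C_\rho$
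were both constant on $U$, the first two equations of \eqref{Y} and their
counterparts for $Y_-$ would make $a_\pm,b_\pm$ constant, which is impossible.
So we may assume that $du\ne0$ on $U$, where either $u=\ell$, or $\ell$ is
constant and $u=C_\rho$.

The field $Z$ is a (possibly complex) multiple of the tangent to the level curves
of $u$. Hence $\ell,C_\rho,a_-,b_-$ are functions of $u$, and the pair $(a_+,b_+)$
must be injective on each level curve. This rules out $\epsilon=1$, for then
$a_+,b_+$ are the complex conjugates of $a_-,b_-$. Thus $\epsilon=-1$, $\delta=1$,
and all quantities are real. Substitute \eqref{Y} into the identities
\begin{equation}\label{chain}
Y_+w=\frac{dw}{du}\,Y_+u,\qquad w=C_\rho,\ a_-,\ b_- .
\end{equation}
This gives polynomial equations for $(a_+,b_+)$ whose coefficients are constant on
each level curve.

If $\ell$ is constant, then $a_\pm=-\frac32$. Equation \eqref{chain} for $w=b_-$
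is at most quadratic in $b_+$, with linear term $-\frac74b_+$. So $(a_+,b_+)$
takes at most two values on a level curve, a contradiction.

If $u=\ell$, then \eqref{chain} for $w=C_\rho$ confines $(a_+,b_+)$ to a circle on
each level curve. The equations for $w=a_-$ and $w=b_-$ are affine in $(a_+,b_+)$
and hold at infinitely many points of this circle, so all their coefficients
vanish. The coefficient of $b_+$ in the equation for $b_-$ gives $a_-=\frac14$
throughout $U$. The coefficient of $a_+$ in the equation for $a_-$ gives
$\ell\,da_-/d\ell=\frac14$. This is again a contradiction, so $Z=0$.
\end{proof}

\subsection{Example}

Put $c=\cosh(\sqrt6\,t^1)$, $S=\sinh t^2$ and $C=\cosh t^2$, with $t^1,t^2>0$. The
Van den Bergh metric \cite{VdB}, in the form given in \cite{CM}, is
\[
\g=cS^4\bigl[(dt^1)^2-(dt^2)^2\bigr]+2cS^2(dz^2+C\,dt^1)^2
+\frac{12}c\bigl(dz^1+C\,dz^2+\tfrac12C^2dt^1\bigr)^2 .
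\]
Here $\epsilon=-1$, $\delta=1$, $\cC=(-C,1)^\top/(cS^3)$, and
\[
\sigma=2\,d\ln S,\quad \alpha=d\ln(cS),\quad \beta=\frac{\sqrt6}c\,dt^2,\quad
C_\rho=-\frac{4C^2}{cS^6},\quad \ell=\frac2{cS^4}.
\]
The frame is $X_1=-n\,\partial_{t^2}$, $X_2=n\,\partial_{t^1}$, with
$n=\sqrt{-C_\rho\ell/2}$. The invariants $C_\rho,\ell$ are coordinates, and
$c=(C_\rho+2\ell)^2/(2\ell^3)$. The first-order relations are
\[
\alpha_1=\tfrac12C_\rho,\qquad \alpha_2=\sqrt{-3C_\rho\ell\,(1-c^{-2})},\qquad
\beta_1=-\sqrt{-3C_\rho\ell}\,/c,\qquad \beta_2=0 .
\]
Since $\alpha\wedge\beta\ne0$, Proposition~\ref{generic} shows that they do not
characterise the metric. By Corollary~\ref{ten} they do so, together with the
signs $\epsilon,\delta$, once we add
\[
X_1C_\rho=-C_\rho(3C_\rho+2\ell),\quad X_2C_\rho=-\alpha_2C_\rho,\quad
X_1\ell=-2C_\rho\ell,\quad X_2\ell=-\alpha_2\ell .
\]
Theorem~\ref{vacuum} does not apply here. The metric is described as Ricci-flat in
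\cite{CM}, but in that case \eqref{Y} would give $X_1C_\rho=C_\rho(2\ell-C_\rho)$.

\section{Conclusions}

First-order invariants do not classify generic metrics with two commuting Killing
vectors, because they do not fix the frame $X_1,X_2$ in invariant coordinates.
Once the components of this frame and of the form $\omega$ are added, the
logarithmic derivative of $E$ is known, and the equivalence is obtained by a
quadrature. For Lorentzian and Riemannian $\Lambda$-vacuum metrics the field
equations supply the added data. The resulting first-order criterion uses the
functions \eqref{six}. These determine the six invariants of \cite{CM} through
\eqref{old}, but are not uniquely determined by them. We have not decided whether
the original six invariants suffice in the vacuum case.

\end{document}
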